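\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\f}{\varphi}
\newcommand{\out}{\varnothing}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\rP}{\mathrel{P}}
\newcommand{\rR}{\mathrel{R}}

\title{DA Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two theorems single out student-proposing deferred acceptance (DA) in school choice: no other stable rule is strategyproof, and no strategyproof rule Pareto dominates it. Their standard proofs need students to be able to truncate their lists. We determine exactly which preference domains support these theorems. Each holds in every market if and only if the domain satisfies the \emph{exit condition}. The condition asks for an enumeration of the options, starting with the outside option, such that, within any set containing the outside option, a school that can be ranked first can be ranked first with an earlier option second. Whenever the condition fails, we construct both a second stable and strategyproof rule and a strategyproof improvement on DA. The gains can be large. If all schools are acceptable and there are two students per seat, an exactly strategyproof rule that never harms anyone moves about $69\%$ of the assigned students in a large random market to schools near the top of their lists.
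\end{abstract}

\section{Introduction}

Our setting is the school choice problem of Abdulkadiro\u{g}lu and S\"onmez (2003). Schools have capacities and priority orders, and students rank the schools together with an outside option. A rule assigns seats on the basis of the reported rankings.

The leading rule is the student-proposing deferred acceptance rule (DA) of Gale and Shapley (1962). It selects the stable matching that students like best, and it is strategyproof (Dubins and Freedman, 1981; Roth, 1982a). Two further results explain its special status. Alcalde and Barber\`a (1994) proved that no other stable rule is strategyproof. Abdulkadiro\u{g}lu, Pathak, and Roth (2009) proved that, although DA is inefficient, no strategyproof rule Pareto dominates it; see also Kesten (2010). Erdil (2014) extended the second result to all non-wasteful strategyproof rules. Versions have since been obtained for matching with contracts (Hirata and Kasuya, 2017), for abstract allocation problems (Alva and Manjunath, 2019), and under general constraints (Ehlers and Yenmez, 2026).

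These results rest on a student's freedom to move the outside option $\out$ up her list. In Table~\ref{tab:example}, schools $a$ and $b$ have one seat each. DA sends student $1$ to $b$ and student $2$ to $a$, although they would like to swap. If student $1$ found only $a$ acceptable, DA and every improvement on it would leave her unassigned. A rule that allows the swap would then reward her for pretending that $b$ is acceptable. Now suppose it is known that everyone prefers both schools to $\out$. DA then selects the same matching at every profile, and letting $1$ and $2$ swap whenever both want to is strategyproof.

\begin{table}[h]
\centering
\begin{tabular}{ccc|cc}
$P_1$ & $P_2$ & $P_3$ & $\succ_a$ & $\succ_b$\\\hline
$a$ & $b$ & $a$ & $2$ & $1$\\
$b$ & $a$ & $b$ & $3$ & $3$\\
$\out$ & $\out$ & $\out$ & $1$ & $2$
\end{tabular}
\caption{Preferences and priorities at which DA forgoes a beneficial swap.}
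\label{tab:example}
\end{table}

On which preference domains, then, do the two theorems hold? Earlier work gives sufficient conditions and treats particular families. Alva and Manjunath (2019) use a richness assumption that generalizes truncation. Kesten and Kurino (2019) show that a school that can always take a deviating student substitutes for the outside option. They also construct strategyproof improvements on DA when some preferences respect quality tiers, and identify maximal domains of this kind. Sirguiado and Torres-Mart\'inez (2024) determine when uniqueness survives in one-to-one markets in which some agents cannot declare partners unacceptable. To our knowledge, neither theorem has had a necessary and sufficient condition that applies to an arbitrary set of preferences. We provide one, the \emph{exit condition}, and it is the same for both theorems. It asks that the options can be enumerated, starting with $\out$, so that within every set containing $\out$, a school that can be ranked first can be ranked first with an earlier option second.

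We begin with sufficiency. Suppose one strategyproof rule improves on another, and take the earliest school that any student ever gains. The student who gains it can report an earlier option as her fallback, and strategyproofness implies that she is still moved away from that fallback. Some other student must take the place she leaves. That student gains an earlier option, which is a contradiction.

For necessity, we show that a domain failing the condition contains a \emph{trap}: a set of schools in which each first choice forces a second choice from the same set. We then build markets in which a few students rotate between their first and second choices in the trap. Rotating them down gives a second stable and strategyproof rule, and rotating them up gives a strategyproof improvement on DA. Two techniques here are due to Goel and Tamura (2025), who characterize the domains on which Top Trading Cycles (TTC) is the only individually rational, efficient, and strategyproof rule for housing markets. One is to express richness through the top two positions within every subset. The other is to alter a rule only at profiles where no group of agents is closed under pointing, which takes the form of a single-cycle requirement below.

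The exit condition therefore characterizes the \emph{DA domains}, those on which the two theorems hold in every market. It can be tested in polynomial time. It holds for single-peaked preferences, where truncation is unavailable, and it fails if all we know is that every student finds at least two schools acceptable. We also show that a failure can matter a great deal. Suppose all schools are acceptable and there are $\alpha>1$ students per seat. A simple strategyproof rule weakly dominates DA at every profile, and in large random markets it moves a fraction of about $(\alpha-1)\ln\frac{\alpha}{\alpha-1}$ of the assigned students to schools near the top of their lists.

\section{Model}

\subsection*{Preliminaries}

There is a set $S$ of $m$ schools, and $O=S\cup\{\out\}$ is the set of \emph{options}. A \emph{domain} $\D$ is a nonempty set of strict linear orders over $O$. It restricts both true and reported preferences. For $P_0\in\D$, we write $R_0$ for the associated weak order. A school is \emph{acceptable} if it is ranked above $\out$.

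A \emph{market} consists of a set $N$ of $n$ students and, for each school $s$, a capacity $q_s\geq1$ and a strict priority order $\succ_s$ over $N$. A \emph{matching} $\mu:N\to O$ assigns at most $q_s$ students to each school $s$. A \emph{rule} $\f$ for the market selects a matching $\f(P)$ at each profile $P\in\D^N$.

\subsection*{Axioms}

A matching $\mu$ is \emph{individually rational} at $P$ if $\mu_i\rR_i\out$ for all $i$. It is \emph{non-wasteful} if every school $s$ with $s\rP_i\mu_i$ for some $i$ is full. It is \emph{stable} if it has both properties and, whenever $s\rP_i\mu_i$, every student assigned to $s$ has higher priority there than $i$. A rule has one of these properties if the matching it selects has the property at every profile.

A rule $\f$ is \emph{strategyproof} if $\f_i(P)\rR_i\f_i(Q,P_{-i})$ for all $P\in\D^N$, $i\in N$, and $Q\in\D$. A matching $\mu'$ \emph{weakly dominates} $\mu$ if $\mu'_i\rR_i\mu_i$ for all $i$. A rule $\f$ weakly dominates a rule $\psi$ if it does so at every profile, and it \emph{dominates} $\psi$ if also $\f\neq\psi$.

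\subsection*{Deferred Acceptance}

In each round of the DA algorithm, every student applies to her best option that has not yet rejected her. Each school holds its highest-priority applicants up to capacity and rejects the others, while $\out$ rejects no one. The matching $DA(P)$ is reached when rejections stop. The next fact is due to Gale and Shapley (1962), Dubins and Freedman (1981), and Roth (1982a).

\begin{fact}\label{fact:DA}
In every market and on every domain, DA is stable and strategyproof, and $DA(P)$ weakly dominates every matching that is stable at $P$.
\end{fact}

We call $\D$ a \emph{DA domain} if, in every market, DA is the only stable and strategyproof rule and no strategyproof rule dominates it.

\subsection*{Notation}

We write preferences as lists, such as $ab\out$. The $k$-th best option in $Y\subseteq O$ under $P_0$ is $r_k(P_0,Y)$. For a school $a$ and a set $Y$ with $\{a,\out\}\subseteq Y\subseteq O$, let
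$$
\nx(a,Y)=\{r_2(P_0,Y):P_0\in\D,\ r_1(P_0,Y)=a\}.
$$
These are the options that can come second in $Y$ when $a$ comes first. The set is empty exactly when $a$ cannot come first in $Y$.

\section{Results}

\subsection{Exit condition}

\begin{definition}
A domain $\D$ satisfies the \emph{exit condition} if $O$ has an enumeration $o_0,o_1,\dots,o_m$ with $o_0=\out$ such that, for every $k\geq1$ and every $Y\supseteq\{o_k,\out\}$, the set $\nx(o_k,Y)$ is either empty or contains some $o_l$ with $l<k$.
\end{definition}

A failure of the condition has a simple witness.

\begin{definition}
A nonempty set $X\subseteq S$ is a \emph{trap} if for every $a\in X$ there is a set $Y_a\supseteq\{a,\out\}$ such that $\nx(a,Y_a)$ is nonempty and contained in $X$.
\end{definition}

\begin{lem}\label{lem:trap}
A domain satisfies the exit condition if and only if it has no trap.
\end{lem}

\begin{proof}
Under any enumeration, the earliest member of a trap violates the condition. Conversely, suppose there is no trap. Put $o_0=\out$. Having chosen $o_0,\dots,o_{k-1}$, let $X$ be the set of remaining schools. Since $X$ is not a trap, there is $a\in X$ such that every nonempty set $\nx(a,Y)$ contains an option outside $X$. Put $o_k=a$ and continue.
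\end{proof}

For example, $\D_1=\{ab\out,\ ba\out,\ a\out b\}$ satisfies the condition with the enumeration $\out,a,b$, even though no student can list $b$ alone. The domain $\D_2=\{ab\out,\ ba\out,\ \out ab\}$ has the trap $\{a,b\}$. So does $\D_3=\{cab\out,\ cba\out,\ c\out ab\}$, where the trap shows up in the proper subset $Y_a=Y_b=\{a,b,\out\}$.

Two familiar assumptions imply the exit condition. The first is closure under truncation, meaning that $\out$ can be moved up to any position in any preference. The second is the top-two condition of Goel and Tamura (2025), together with a preference that ranks $\out$ first. Their condition says that any two possible first choices within a subset can occupy its top two positions in either order. Under both assumptions, every nonempty set $\nx(a,Y)$ contains $\out$, so any enumeration of the schools works. The exit condition allows $\out$ to be reached in several steps.

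\subsection{Exit is sufficient}

Both classical theorems follow from one statement about comparable rules.

\begin{thm}\label{thm:suff}
Let $\D$ satisfy the exit condition, and fix any market. If $\psi$ is individually rational, non-wasteful, and strategyproof, then no strategyproof rule dominates $\psi$. In particular, $\D$ is a DA domain.
\end{thm}

The proof uses the standard observation that a Pareto improvement only reshuffles occupied seats; see Erdil and Ergin (2008).

\begin{lem}\label{lem:seats}
If $\mu$ is individually rational and non-wasteful, and $\mu'$ weakly dominates $\mu$, then every option receives the same number of students under $\mu$ and $\mu'$.
\end{lem}

\begin{proof}
A student whose assignment changes moves to an option she prefers, which must be a school that is full under $\mu$. Hence no option receives more students under $\mu'$ than under $\mu$. Both totals equal $n$, so none receives fewer.
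\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Suppose a strategyproof rule $\f$ dominates $\psi$. Say that an option $a$ is \emph{gained} if $\f_i(P)=a\neq\psi_i(P)$ for some $i$ and $P$. Let $a$ be the earliest gained option in the enumeration, and fix such $i$ and $P$. Since $a\rP_i\psi_i(P)\rR_i\out$, the option $a$ is a school.

Let $Z=\{\psi_i(Q,P_{-i}):Q\in\D\}\cup\{\out\}$. Because $\psi$ is strategyproof and individually rational,
\begin{equation}\label{eq:menu}
\psi_i(Q,P_{-i})=r_1(Q,Z)\quad\text{for all }Q\in\D.
\end{equation}
It follows that $a\notin Z$ and that $P_i$ ranks $a$ first in $Y=Z\cup\{a\}$. By the exit condition, some $Q\in\D$ ranks $a$ first in $Y$ and an earlier option $b$ second. Let $P'=(Q,P_{-i})$.

By \eqref{eq:menu}, $\psi_i(P')=b$. Under $\f$, student $i$ can obtain $a$ by reporting $P_i$, so strategyproofness gives $\f_i(P')\neq b$. By Lemma~\ref{lem:seats}, some student $j$ has $\f_j(P')=b\neq\psi_j(P')$. Thus $b$ is gained, contrary to the choice of $a$.

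Taking $\psi=DA$ shows that no strategyproof rule dominates DA. If $\psi$ is any stable and strategyproof rule, then DA weakly dominates it by Fact~\ref{fact:DA}, and so $\psi=DA$.
\end{proof}

The truncation proofs cited in the introduction correspond to the case $b=\out$, in which a single change of report gives the contradiction. Here the contradiction may take a sequence of changes by different students. This is what covers the following domain.

\begin{example}[Single-peaked domain]
Let the options, including $\out$, be the vertices of a tree, and let $\D$ consist of all preferences whose upper contour sets are connected. The simplest case is a line $\out,s_1,\dots,s_m$, as with programs of increasing intensity. A student who accepts $s_k$ must then accept $s_1,\dots,s_{k-1}$, so the domain is not closed under truncation when $m\geq2$.

Enumerate the options by distance from $\out$. Given a school $a$ and $Y\supseteq\{a,\out\}$, let $b$ be the first member of $Y$ after $a$ on the path to $\out$. List the path from $a$ to $b$, and then add the remaining vertices one at a time, keeping the listed set connected. This preference is in $\D$, and it shows that $b\in\nx(a,Y)$. Since $b$ is earlier than $a$, Theorem~\ref{thm:suff} shows that $\D$ is a DA domain.
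\end{example}

\subsection{Exit is necessary}

When the exit condition fails, each of the two classical theorems fails with it.

\begin{thm}\label{thm:nec}
Let $\D$ violate the exit condition. Fix any capacities and any set of $n\geq\sum_sq_s+2m$ students.
\begin{enumerate}
\item[(i)] For some priorities, there is a stable and strategyproof rule other than DA.
\item[(ii)] If $q_s\geq m$ for all $s$, then for some priorities there is a strategyproof rule that dominates DA.
\end{enumerate}
\end{thm}

We attach one student to each school of a trap and let her point to her second choice. The new rules move students along a cycle of this map. The difficulty is that a student on a cycle might leave it by naming a different second choice. She cannot point outside the trap, however, and if the map has only one cycle, then every path inside the trap leads back to her. We therefore depart from DA only when there is a single cycle. The other students serve to limit the schools that these students can obtain.

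\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By Lemma~\ref{lem:trap}, there is a trap $X$ with sets $(Y_a)_{a\in X}$. Draw an edge from each $a\in X$ to every member of $\nx(a,Y_a)$. A strongly connected component with no outgoing edge is again a trap, so we may assume that this graph is strongly connected. Let $Z_a=Y_a\setminus\{a\}$.

\medskip\noindent\textbf{Defining the markets.}
Let $F$ be the set of schools that are acceptable under some preference in $\D$. Then $X\subseteq F$, and no individually rational matching uses a school outside $F$. For each $s\in F$, fix $P^s\in\D$ under which $s$ is acceptable.

Choose distinct students as follows: a \emph{trader} $i_a$ for each $a\in X$, and $q_s+1$ \emph{residents} $\ell_s^1,\dots,\ell_s^{q_s+1}$ for each $s\in F$. The bound on $n$ makes this possible. Trader $i_a$ is a \emph{guest} at $s$ if $s\in Z_a$. For part (ii), each $s\in F$ has the priority order
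$$
\text{guests at }s,\quad \ell_s^1,\ \dots,\ \ell_s^{q_s+1},\quad\text{all other students}.
$$
For part (i), we make one change: at each $a\in X$, trader $i_a$ is moved to the position immediately above $\ell_a^{q_a}$. All unspecified priorities are arbitrary.

In either market, the \emph{insiders} of $s$ are $\ell_s^{q_s+1}$ and the students above her. A profile is \emph{regular} if, for each $s\in F$, all residents of $s$ report $P^s$.

\begin{lem}\label{lem:insiders}
At a regular profile, a stable matching assigns only insiders to each school.
\end{lem}

\begin{proof}
Let $T\subseteq F$ be the set of schools that admit a non-insider. By stability, every resident of $s\in T$ is assigned to $s$ or to a school she prefers. In the latter case she is a non-insider there, so that school also belongs to $T$. The schools in $T$ thus seat at least $\sum_{s\in T}(q_s+1)$ students, which is possible only if $T$ is empty.
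\end{proof}

Call a report $Q$ of trader $i_a$ \emph{active} if $r_1(Q,Y_a)=a$. When all traders' reports are active, define $\sigma_P:X\to X$ by
$$
\sigma_P(a)=r_2(P_{i_a},Y_a)=r_1(P_{i_a},Z_a).
$$
Let $\Delta$ be the set of regular profiles at which all traders' reports are active and $\sigma_P$ has exactly one cycle. Write $C(P)$ for the set of schools on that cycle.

\begin{lem}\label{lem:cycle}
The set $\Delta$ is nonempty. If $P\in\Delta$, $a\in C(P)$, and $Q$ is an active report for $i_a$, then $P'=(Q,P_{-i_a})$ belongs to $\Delta$ and $a\in C(P')$.
\end{lem}

\begin{proof}
Fix $x\in X$. Choose any edge out of $x$ and, at every other vertex, the first edge of a shortest path to $x$. Active reports realize these choices. Every cycle passes through $x$, so there is exactly one. This proves the first claim.

For the second, every orbit of $\sigma_P$ reaches $a$, because $a$ lies on the only cycle. The part of an orbit up to its first visit to $a$ does not depend on $\sigma_P(a)$. Hence every orbit of $\sigma_{P'}$ also reaches $a$, and every cycle of $\sigma_{P'}$ contains $a$.
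\end{proof}

Each of our two rules gives every student her DA assignment, except for the traders $i_a$ with $a\in C(P)$ at profiles $P\in\Delta$. Since DA is strategyproof, it suffices to check the incentives of a trader $i_a$ when
\begin{equation}\label{eq:case}
\text{the others report }P_{-i_a}\text{ for some }P\in\Delta\text{ with }a\in C(P).
\end{equation}
In this situation the profile is regular whatever $i_a$ reports.

\medskip\noindent\textbf{A second stable rule.}
Consider the market for part (i). Call a matching \emph{standard} if each $s\in F$ admits $\ell_s^1,\dots,\ell_s^{q_s-1}$, its last seat goes either to $\ell_s^{q_s}$ or to a trader who is an insider of $s$, and all other students are unassigned. We claim that a standard matching is stable at a regular profile if each trader $i_b$ satisfies one of the following:
\begin{enumerate}
\item[(A)] she receives her best option in $Y_b$;
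\item[(B)] her report is active, she receives her second-best option in $Y_b$, and the last seat of $b$ goes to a guest.
\end{enumerate}
Such a matching is individually rational because $\out\in Y_b$, so no student prefers a school outside $F$ to her assignment. Each school in $F$ is filled with insiders, so no non-insider can block. An unassigned resident has lower priority at her own school than everyone admitted there. Finally, trader $i_b$ is an insider only at schools in $Y_b$. Under (A), she prefers none of them to her assignment. Under (B), she prefers only $b$, where everyone admitted has higher priority. This proves the claim.

Let $\mu^0$ be the standard matching that assigns each $i_b$ to $b$, and let $P\in\Delta$. By (A), $\mu^0$ is stable at $P$, so $DA(P)$ weakly dominates it. By Lemma~\ref{lem:insiders}, no student assigned under $\mu^0$ can do better under DA. These students fill all schools in $F$, so $DA(P)=\mu^0$.

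Define $\psi(P)=DA(P)$ for $P\notin\Delta$. For $P\in\Delta$, obtain $\psi(P)$ from $\mu^0$ by moving each $i_b$ with $b\in C(P)$ to the last seat of $\sigma_P(b)$, where she is a guest. The traders who move satisfy (B), and the others satisfy (A). Hence $\psi$ is stable. It differs from DA because $\Delta$ is nonempty and $\sigma_P(b)\neq b$.

For strategyproofness, assume \eqref{eq:case}. We show that every report $Q$ gives $i_a$ the option $r_1(Q,Z_a)$. If $Q$ is active, this follows from Lemma~\ref{lem:cycle}. Otherwise $\psi$ agrees with DA. Let $y=r_1(Q,Y_a)=r_1(Q,Z_a)$. We modify $\mu^0$ to obtain a matching that assigns $y$ to $i_a$ and is stable at $(Q,P_{-i_a})$.
\begin{enumerate}
\item If $y\notin X$, assign $i_a$ to $y$ and give the last seat of $a$ to $\ell_a^{q_a}$. If $y$ is a school, then $y\in F$, and $i_a$ replaces $\ell_y^{q_y}$. Every trader satisfies (A).
\item If $y\in X$, follow the orbit $y,\sigma_P(y),\dots$ until it first reaches $a$. Move $i_a$ to $y$ and, for each school $b$ before $a$ on this path, move $i_b$ to $\sigma_P(b)$. The last seat of every school on the path now goes to a guest. These traders $i_b$ satisfy (B), and all other traders, including $i_a$, satisfy (A).
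\end{enumerate}
By Fact~\ref{fact:DA}, DA gives $i_a$ an option at least as good as $y$ under $Q$. By Lemma~\ref{lem:insiders}, that option lies in $Y_a$, so it is $y$. Thus $i_a$ always receives her reported favorite from the fixed set $Z_a$, and $\psi$ is strategyproof.

\medskip\noindent\textbf{A rule that dominates DA.}
Consider the market for part (ii). A school $s$ has at most $m\leq q_s$ guests, and they have the highest priorities, so it never rejects one. With Lemma~\ref{lem:insiders}, this gives
$$
DA_{i_a}(P)=r_1(P_{i_a},Z_a)
$$
at every regular profile. In particular, DA assigns $i_a$ to $\sigma_P(a)$ when $P\in\Delta$.

Define $\f(P)=DA(P)$ for $P\notin\Delta$. For $P\in\Delta$, obtain $\f(P)$ from $DA(P)$ by moving each $i_b$ with $b\in C(P)$ from $\sigma_P(b)$ to $b$. This is feasible because $\sigma_P$ permutes $C(P)$. Every student who moves is better off, so $\f$ dominates DA.

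Assume \eqref{eq:case}. By Lemma~\ref{lem:cycle}, an active report $Q$ gives $i_a$ the school $a=r_1(Q,Y_a)$. Any other report $Q$ gives her $r_1(Q,Z_a)$, which again equals $r_1(Q,Y_a)$. She always receives her reported favorite from $Y_a$, so $\f$ is strategyproof.
\end{proof}

Even mild restrictions can create a trap.

\begin{example}[Two acceptable schools]
Let $m\geq2$, and let $\D$ contain every preference under which at least two schools are acceptable. Then $S$ is a trap, with $Y_a=O$ for all $a$. Both classical theorems fail, although the schools can be ranked in any order and $\out$ can take any position from third onward.
\end{example}

\begin{example}[Complete lists]\label{ex:complete}
Let $\D^c$ be the set of preferences that rank $\out$ last. Any two distinct members of $\D^c$ disagree on some pair of schools $a,b$. In a subdomain of $\D^c$ containing both, $\{a,b\}$ is a trap with $Y_a=Y_b=\{a,b,\out\}$. Hence the only DA domains within $\D^c$ consist of a single preference.
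\end{example}

Combining the two theorems gives the characterization.

\begin{corollary}\label{cor:main}
For any domain $\D$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\D$ satisfies the exit condition.
\item[(ii)] In every market, DA is the only stable and strategyproof rule.
\item[(iii)] In every market, no strategyproof rule dominates DA.
\item[(iv)] In every market, no strategyproof rule dominates an individually rational, non-wasteful, and strategyproof rule.
\end{enumerate}
\end{corollary}

The theorems of Alcalde and Barber\`a, of Abdulkadiro\u{g}lu, Pathak, and Roth, and (for deterministic rules) of Erdil thus hold on exactly the same domains.

\begin{remark}[Testing the condition]
The exit condition can be decided in time polynomial in $m$ and $|\D|$. Start with $X=S$, and repeatedly delete any $a\in X$ for which no set $Y$ makes $\nx(a,Y)$ a nonempty subset of $X$. Members of a trap are never deleted, and a nonempty final set is a trap.

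To search for $Y$, try each $P_0\in\D$ under which $a$ is acceptable. Let $Y$ consist of $a$ and all options below it in $P_0$. While $\nx(a,Y)$ contains some $b\notin X$, remove $b$ from $Y$, abandoning the attempt if $b=\out$. An attempt that is not abandoned ends with a suitable set, since $P_0$ still ranks $a$ first. Conversely, suppose $Y^*$ is suitable and $P_0$ ranks $a$ first in $Y^*$. Initially $Y^*\subseteq Y$. As long as this holds, any $b\in Y^*\cap\nx(a,Y)$ also lies in $\nx(a,Y^*)\subseteq X$. No member of $Y^*$ is therefore selected for removal, and the attempt succeeds.
\end{remark}

\subsection{The gains can be large}

The improvement in Theorem~\ref{thm:nec} uses specially chosen priorities and helps few students. On the domain $\D^c$ of Example~\ref{ex:complete}, many students can gain under typical priorities. Throughout this subsection, the domain is $\D^c$ and each school has one seat.

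Letting all students trade their DA seats by TTC is manipulable in general (Kesten, 2010). We restrict trade so that no student can influence the exchange she takes part in. Fix $L\geq1$ and, independently of the reports, fix $\lfloor n/L\rfloor$ disjoint groups of $L$ students. Given $P$, call a member $k$ of a group $G$ \emph{pinned} if DA assigns her one and the same school at $(Q_G,P_{-G})$ for all $Q_G\in(\D^c)^G$. The rule $\f^L$ computes $DA(P)$ and then runs TTC among the pinned members of each group, with their DA seats as endowments. That is, each of them points to the owner of her best remaining seat, those in cycles trade and leave, and the step is repeated. All other students keep their DA assignments.

In a \emph{random market}, all preferences in $\D^c$ and all priorities are drawn independently and uniformly. Let $W_\varepsilon$ be the number of students who receive a school of rank at most $\varepsilon m$ under $\f^L$ and a school of rank greater than $\varepsilon m$ under DA.

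\begin{thm}\label{thm:large}
For every $L$ and all priorities, $\f^L$ is strategyproof on $\D^c$ and weakly dominates DA. Moreover, for every $\alpha>1$ and $\varepsilon\in(0,1)$, there is $L$ such that, in random markets with $n/m\to\alpha$,
$$
\liminf_{m\to\infty}\frac{\mathbb{E}[W_\varepsilon]}{m}\ \geq\ c(\alpha)-2\varepsilon,
\qquad\text{where } c(\alpha)=(\alpha-1)\ln\frac{\alpha}{\alpha-1}.
$$
\end{thm}

For instance, $c(1.2)\approx0.36$ and $c(2)\approx0.69$, and $c(\alpha)\to1$ as $\alpha\to\infty$. Randomness is used only to count the students who gain.

The proof uses the school-proposing algorithm, in which schools make offers in priority order and each student holds her best acceptable offer. We need the following published results.

\begin{fact}\label{fact:school}
With unit capacities, the school-proposing algorithm yields the same stable matching for every order of offers (McVitie and Wilson, 1971). Removing students makes no school better off in this matching, and the set of assigned students is the same in all stable matchings (Roth and Sotomayor, 1990, Theorems 2.25 and 2.22).
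\end{fact}

\begin{fact}\label{fact:TTC}
TTC gives each agent an object at least as good as her endowment (Shapley and Scarf, 1974) and is strategyproof (Roth, 1982b). With $r$ agents whose rankings of the $r$ objects are independent and uniform, the expected sum of the ranks they receive is $(r+1)H_r-r$, where $H_r=\sum_{j=1}^r1/j$ (Knuth, 1996).
\end{fact}

Step 1 below is a coupon-collector calculation of the kind used by Wilson (1972) and by Ashlagi, Kanoria, and Leshno (2017). The sets $B_j$ adapt to groups the description of a student's DA menu given by Gonczarowski, Heffetz, and Thomas (2023).

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Each group only permutes its own DA seats, so $\f^L$ is feasible. It weakly dominates DA by Fact~\ref{fact:TTC}. The pinned members of $G$ and their seats are determined by $P_{-G}$. Given the others' reports, a student therefore either receives her DA assignment at every report, or takes part in one fixed TTC market at every report. In both cases truthful reporting is optimal.

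Now fix $L$ and a group $G$. Put $n'=n-L$ and $t=\ln\frac{\alpha}{\alpha-1}$. All limits are taken as $m\to\infty$, and we assume $n'>m$. Run the school-proposing algorithm without the students in $G$. Let $\nu(s)$ be the student it assigns to $s$, and let $d_s$ be the number of offers that $s$ makes. For $j\in G$, define
$$
B_j=\{s\in S: j\succ_s\nu(s)\}.
$$
These sets do not depend on $P_G$.

\medskip\noindent\textbf{Step 1: $|B_j|$ converges in distribution to a Poisson variable with mean $t$.}
Let the schools enter one at a time, and reveal each priority order only as offers are made. After $h$ schools have entered and are held, exactly $h$ students have received offers. The next school starts a chain of offers that ends on reaching a student with no previous offer. If the current proposer has already made $d$ offers, the chain ends at its next offer with conditional probability
$$
\frac{n'-h}{n'-d}\ \geq\ \frac{n'-h}{n'}\ \geq\ \delta,
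$$
where $\delta=(1-1/\alpha)/2$ and $m$ is large.

The value of $d_s$ does not depend on the order of entry, so we may let $s$ enter last. Then $d_s$ is at most the length of the last chain, and $\Pr(d_s>x)\leq(1-\delta)^x$ for each integer $x\geq0$. Hence $\max_sd_s\leq\sqrt m$ with probability tending to one.

On this event, every stopping probability in chain $h$ lies between $(n'-h)/n'$ and $\min\{1,(n'-h)/(n'-\sqrt m)\}$. Generate the stopping decisions from independent uniform variables. The total $\sum_sd_s$ then lies between two sums of $m$ independent geometric variables, with these two bounds as success probabilities. Each sum has variance $O(m)$ and mean
$$
(1+o(1))\sum_{h=0}^{m-1}\frac{n'}{n'-h}=(t+o(1))\,n.
$$
By Chebyshev's inequality, $\sum_sd_s/n\to t$ in probability.

Condition on $P_{-G}$ and on the priorities restricted to $N\setminus G$. The events $s\in B_j$ are then independent across schools, with probabilities $d_s/(n'+1)$. In probability, the sum of these numbers tends to $t$ and their maximum tends to zero. The Poisson limit theorem proves the claim.

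\medskip\noindent\textbf{Step 2: each $k\in G$ is pinned with probability at least $te^{-t}-o(1)$.}
Let the members of $G$ make any reports, possibly outside $\D^c$, and run the school-proposing algorithm in the full market. By Fact~\ref{fact:school}, each school $s$ ends with $\nu(s)$ or a student of higher priority. Hence each $j\in G$ receives offers only from $B_j$. This has two consequences for $Q_G\in(\D^c)^G$.
\begin{enumerate}
\item[(a)] If DA assigns $k$ a school $s$ at $(Q_G,P_{-G})$, then $s\in B_k$. Indeed, this matching remains stable when $k$ reports only $s$ as acceptable. By Fact~\ref{fact:school}, the school-proposing algorithm also assigns her $s$ at the modified profile.
\item[(b)] Whether DA assigns $k$ any school depends on $Q_G$ only through each $j$'s ranking of $B_j$. These rankings determine the school-proposing outcome, which assigns the same students as DA.
\end{enumerate}

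Let $E'$ be the event that $B_k$ is nonempty but $k$ is unassigned in $DA(P)$. DA fills all $m$ seats, so by symmetry it assigns $k$ with probability $m/n$. By (a) and Step 1,
$$
\Pr(E')=\Pr(|B_k|\geq1)-\frac mn\ \longrightarrow\ 1-e^{-t}-\frac1\alpha=0.
$$
Let $E$ be the event that $B_k$ is nonempty but $k$ is unassigned in $DA(Q_G,P_{-G})$ for \emph{some} $Q_G\in(\D^c)^G$. Condition on the priorities and $P_{-G}$, which determine $E$ and all the sets $B_j$. Suppose $E$ holds and $\sum_{j\in G}|B_j|\leq\beta$ for a given integer $\beta$. With probability $\prod_j1/|B_j|!\geq1/\beta!$, the true preferences $P_G$ rank the sets $B_j$ as that $Q_G$ does, and then $E'$ holds by (b). Therefore
$$
\Pr(E)\leq\beta!\,\Pr(E')+\Pr\Big(\sum_{j\in G}|B_j|>\beta\Big).
$$
Let $m\to\infty$ and then $\beta\to\infty$. By Step 1, we obtain $\Pr(E)\to0$. If $|B_k|=1$ and $E$ fails, then $k$ is pinned by (a). Since $\Pr(|B_k|=1)\to te^{-t}$, the claim follows.

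\medskip\noindent\textbf{Step 3: almost all pinned students gain.}
Condition again on the priorities and $P_{-G}$, and suppose $G$ has $r$ pinned members. Their seats are now fixed, while their preferences remain independent and uniform. The $j$-th best of $r$ given schools has expected overall rank $j(m+1)/(r+1)$, whatever the relative order of those schools. TTC uses only that relative order. By Fact~\ref{fact:TTC}, the expected sum of the overall ranks of the pinned members under $\f^L$ is thus at most
$$
(m+1)H_r\leq2mH_L.
$$
By Markov's inequality, the expected number of them with rank greater than $\varepsilon m$ under $\f^L$ is at most $2H_L/\varepsilon$. The expected number with rank at most $\varepsilon m$ under DA is at most $\varepsilon r$. Hence $G$ contributes at least $(1-\varepsilon)r-2H_L/\varepsilon$ to $W_\varepsilon$ in conditional expectation.

Now sum over the $\lfloor n/L\rfloor$ groups. Step 2 and the identity $\alpha te^{-t}=c(\alpha)$ give
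$$
\liminf_{m\to\infty}\frac{\mathbb{E}[W_\varepsilon]}{m}\geq(1-\varepsilon)c(\alpha)-\frac{2\alpha H_L}{\varepsilon L}.
$$
Since $c(\alpha)<1$, any $L$ with $2\alpha H_L/L\leq\varepsilon^2$ completes the proof.
\end{proof}

\section{Conclusion}

The exit condition is necessary and sufficient for DA to be the only stable and strategyproof rule in every market, and also for DA to admit no strategyproof Pareto improvement in any market. When every school is known to be acceptable and seats are scarce, a constant fraction of students can be moved near the top of their lists without harming anyone or giving up strategyproofness.

Some questions remain. Our characterization ranges over all markets, and a particular market may escape the conclusions of Theorem~\ref{thm:nec}. For example, we do not know whether the capacity bound in part (ii) can be dropped, and markets with guaranteed vacancies, as in Kesten and Kurino (2019), call for a separate analysis. We also do not know whether the fraction $c(\alpha)$ in Theorem~\ref{thm:large} can be raised to one.

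\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Abdulkadiro\u{g}lu, A., P. A. Pathak, and A. E. Roth (2009): ``Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match,'' \emph{American Economic Review}, 99, 1954--1978.

Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003): ``School choice: A mechanism design approach,'' \emph{American Economic Review}, 93, 729--747.

Alcalde, J., and S. Barber\`a (1994): ``Top dominance and the possibility of strategy-proof stable solutions to matching problems,'' \emph{Economic Theory}, 4, 417--435.

Alva, S., and V. Manjunath (2019): ``Strategy-proof Pareto-improvement,'' \emph{Journal of Economic Theory}, 181, 121--142.

Ashlagi, I., Y. Kanoria, and J. D. Leshno (2017): ``Unbalanced random matching markets: The stark effect of competition,'' \emph{Journal of Political Economy}, 125, 69--98.

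Dubins, L. E., and D. A. Freedman (1981): ``Machiavelli and the Gale--Shapley algorithm,'' \emph{American Mathematical Monthly}, 88, 485--494.

Ehlers, L., and M. B. Yenmez (2026): ``Priority blockers: Welfare and incentives in matching under general constraints,'' arXiv:2609.25481.

Erdil, A. (2014): ``Strategy-proof stochastic assignment,'' \emph{Journal of Economic Theory}, 151, 146--162.

Erdil, A., and H. Ergin (2008): ``What's the matter with tie-breaking? Improving efficiency in school choice,'' \emph{American Economic Review}, 98, 669--689.

Gale, D., and L. S. Shapley (1962): ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.

Goel, S., and Y. Tamura (2025): ``TTC domains,'' arXiv:2501.15422.

Gonczarowski, Y. A., O. Heffetz, and C. Thomas (2023): ``Strategyproofness-exposing mechanism descriptions,'' \emph{Proceedings of the 24th ACM Conference on Economics and Computation}.

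Hirata, D., and Y. Kasuya (2017): ``On stable and strategy-proof rules in matching markets with contracts,'' \emph{Journal of Economic Theory}, 168, 27--43.

Kesten, O. (2010): ``School choice with consent,'' \emph{Quarterly Journal of Economics}, 125, 1297--1348.

Kesten, O., and M. Kurino (2019): ``Strategy-proof improvements upon deferred acceptance: A maximal domain for possibility,'' \emph{Games and Economic Behavior}, 117, 120--143.

Knuth, D. E. (1996): ``An exact analysis of stable allocation,'' \emph{Journal of Algorithms}, 20, 431--442.

McVitie, D. G., and L. B. Wilson (1971): ``The stable marriage problem,'' \emph{Communications of the ACM}, 14, 486--490.

Roth, A. E. (1982a): ``The economics of matching: Stability and incentives,'' \emph{Mathematics of Operations Research}, 7, 617--628.

Roth, A. E. (1982b): ``Incentive compatibility in a market with indivisible goods,'' \emph{Economics Letters}, 9, 127--132.

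Roth, A. E., and M. A. O. Sotomayor (1990): \emph{Two-Sided Matching}, Cambridge University Press.

Shapley, L., and H. Scarf (1974): ``On cores and indivisibility,'' \emph{Journal of Mathematical Economics}, 1, 23--37.

Sirguiado, C. J., and J. P. Torres-Mart\'inez (2024): ``Strategic behavior in one-to-one matching markets without outside options,'' \emph{Games and Economic Behavior}, 148, 385--397.

Wilson, L. B. (1972): ``An analysis of the stable marriage assignment algorithm,'' \emph{BIT}, 12, 569--575.

\endgroup
\end{document}
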